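\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\HH}{\mathcal H^{d-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\mm}{\mathbf m}

\begin{document}

\title[Free-discontinuity problems with $(p,q)$-growth]{Weak existence and relaxation for free-discontinuity problems with $(p,q)$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49J45, 74R10, 74B20}
\keywords{free-discontinuity problems, $(p,q)$-growth, quasiconvexity, relaxation}

\begin{abstract}
We compute the relaxation of vectorial free-discontinuity energies whose bulk density is an arbitrary continuous function with $(p,q)$-growth, $q\le pd/(d-1)$. Such an energy is lower semicontinuous exactly when the density is $W^{1,p}$-quasiconvex, and existence of weak minimizers follows. The main step is that these densities are increasing limits of quasiconvex functions with $p$-growth. The bound on $q$ is optimal for $d\ge4$ and $p\ge7$: beyond it, cracks of vanishing area can lower the energy of a clamped body whose elastic energy is lower semicontinuous.
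\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the free-discontinuity energy
\begin{equation}\label{model}
F(u)=\int_\Omega f(\nabla u)\,dx+\HH(J_u),
\end{equation}
where $u:\Omega\subset\R^d\to\R^m$ is a generalized special function of bounded variation, with approximate gradient $\nabla u$ and jump set $J_u$. This is the weak form of the Mumford--Shah functional \cite{MS} and of the variational model of brittle fracture \cite{FrM}. The only bounds we impose on the bulk density are
\begin{equation}\label{pq}
c|\xi|^p-C\le f(\xi)\le C(1+|\xi|^q),\qquad 1<p\le q .
\end{equation}
A gap between $p$ and $q$ arises naturally when the energy measures changes of area or volume. Two examples with $d=m=3$, $p=2$ and $q=3$ are
\begin{equation}\label{examples}
|\xi|^2+|\det\xi-1|\qquad\text{and}\qquad|\xi|^2+|\operatorname{cof}\xi|^{3/2}.
\end{equation}

For $p=q$, existence of minimizers rests on Ambrosio's compactness theorem \cite{Am90} and on his lower semicontinuity theorem for quasiconvex densities \cite{Am94}; see also \cite{Kr99,CFI}. The latter has been extended to variable exponents \cite{DCLV} and to generalized Orlicz growth \cite{ARS}, where one and the same Young function bounds $f$ from above and from below. Polyconvex densities can be treated through the weak continuity of minors \cite{Am94,FLMV}. Leone, Scilla, Solombrino and Verde \cite{LSSV} proved existence of strong minimizers for scalar problems with generalized Orlicz growth. They pointed out that under \eqref{pq} even the weak problem is open, because no lower semicontinuity theorem is available.

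More is known in Sobolev spaces. Following Marcellini \cite{Ma86}, Fonseca and Mal\'y \cite{FM} and Kristensen \cite{Kr97} proved lower semicontinuity of quasiconvex integrals along $W^{1,q}$ maps converging weakly in $W^{1,p}$, provided $q<pd/(d-1)$; see \cite{BFM,GK} for the associated relaxed functionals. If all $W^{1,p}$ maps compete, the $W^{1,p}$-quasiconvexity of Ball and Murat \cite{BM} is necessary, and it is sufficient in the same range (see \cite{Sch}, and \cite{Man} for other growth conditions).

Neither method reaches \eqref{model}. Ambrosio removes the cracks by a Lipschitz truncation at a level $\lambda$. This alters the map on a set of measure about $\lambda^{-p}$, and so may cost $\lambda^{q-p}$. The Sobolev proofs avoid this loss by altering the map only near one sphere, but cracks may be scattered over the whole domain and over many scales. What does suffice in $SBV$, by \cite{Kr99}, is Jensen's inequality for all homogeneous $W^{1,p}$ gradient Young measures. This is the \emph{closed} $W^{1,p}$-quasiconvexity of \cite{Pe,Kr15}, which is in general strictly stronger than the condition of Ball and Murat.

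\medskip
\noindent\emph{Description of our results.} We solve the problem raised in \cite{LSSV} in the range
\begin{equation}\label{range}
q\le\bar q:=\frac{pd}{d-1}.
\end{equation}
The endpoint is included, and it is the case of \eqref{examples}. For every continuous $f$ satisfying \eqref{pq} and \eqref{range}, the relaxation of $F$ is
\[
\overline F(u)=\int_\Omega Q_pf(\nabla u)\,dx+\HH(J_u),\qquad
Q_pf(\xi)=\inf_{\phi\in W^{1,p}_0(B_1;\R^m)}\fint_{B_1}f(\xi+\nabla\phi)\,dx
\]
(Theorem \ref{relax}). Hence $F$ is lower semicontinuous if and only if $f$ is $W^{1,p}$-quasiconvex. Lower semicontinuity and existence of minimizers extend to Carath\'eodory densities $f(x,u,\nabla u)$, with no continuity in $x$ (Theorem \ref{lsc} and Corollary \ref{exist}).

These results come from a statement about integrands, Theorem \ref{envelope}: \emph{$Q_pf$ is an increasing limit of quasiconvex functions with $p$-growth.} In particular, $W^{1,p}$-quasiconvexity and closed $W^{1,p}$-quasiconvexity coincide in the range \eqref{range}. To our knowledge this is new for $q>p$, as is the resulting relaxation formula in $W^{1,p}$.

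Approximation from below by the quasiconvex envelopes $g_k$ of truncations $f_k$ of $f$ is a known device \cite{Ma85,Kr99,Kr15}. The difficulty is to identify the limit $g$. A map which is nearly optimal for $f_k$ may have a huge $f$-energy on the small set where its gradient is large. We do not truncate it there. Instead, on each Whitney ball of that set we replace it by a nearly optimal map for $g$. Compactness at the scale of each ball, together with the trace embedding used in \cite{FM,Kr97}, shows that the total error vanishes. The new map pays the true density $f$ on a fixed fraction of the domain, and $g$ on the rest (Proposition \ref{key}). Iterating on the rest gives a test function for $Q_pf$.

In Theorem \ref{sharp} we show that \eqref{range} cannot be improved when $d\ge4$ and $p\ge7$, for a suitable $m$. For every $q>\bar q$ we find a $W^{1,p}$-quasiconvex density whose integral is weakly lower semicontinuous in each Sobolev Dirichlet class with Lipschitz datum, while cracks of vanishing area lower it by a fixed amount. The energy is gained along thin singular tubes, a geometry which recalls Mal\'y's example \cite{Mal}. Their cross-section is a homogeneous map of \v Sver\'ak and Yan \cite{SY}. We prove that such a tube cannot end inside an unbroken body, whereas a tiny crack can cut it.

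\medskip
\noindent\emph{Outlook.} Our results concern the weak problem, and we make no claim on the closedness of the jump set. The densities are finite, so a constraint $\det\nabla u>0$ is covered only in the additive form of Remark \ref{det}. We do not know whether \eqref{range} is optimal for $d=2,3$, for small $p$, or for $m=d$.

\section{Basic notation and preliminaries}

Throughout, $d\ge2$, $m\ge1$, $1<p<\infty$, $\M=\R^{m\times d}$, and $\Omega\subset\R^d$ is bounded and open. Maps take values in $\R^m$, and $\ell_\xi(x)=\xi x$. We write $|A|$ for the Lebesgue measure of $A$, $tB$ for the ball concentric with $B$ and $t$ times as large, and $M$ for the uncentered Hardy--Littlewood maximal operator.

\subsection{Quasiconvex functions}

For $f:\M\to[0,\infty)$ continuous and $s\in[1,\infty]$, let $Q_sf$ be defined as in the introduction, and put $Q=Q_\infty$. We call $f$ \emph{$W^{1,s}$-quasiconvex} if $Q_sf=f$, and \emph{quasiconvex} if $Qf=f$. We use the following classical facts.
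\begin{itemize}
\item[(Q1)] $Qf$ is the largest quasiconvex function below $f$. A finite pointwise supremum of quasiconvex functions is continuous and quasiconvex \cite{Da}.
\item[(Q2)] If $h$ is quasiconvex and $0\le h\le C(1+|\cdot|^s)$, then $h$ is $W^{1,s}$-quasiconvex and its integral is sequentially weakly lower semicontinuous in $W^{1,s}$ \cite{AF,BM}.
\item[(Q3)] Let $B$ be a ball, let $v_k\in\ell_\xi+W^{1,p}_0(B)$ be bounded in $W^{1,p}$, and suppose that the distributions of $\nabla v_k$ on $B$, normalized to be probability measures, converge weakly to $\nu$. Then $h(\xi)\le\int h\,d\nu$ for every $h$ as in (Q2) with $s=p$ \cite{KP}.
\end{itemize}

\subsection{$SBV$ and $GSBV$ functions. Lusin-type approximation}

We follow \cite{AFP}. Let $u^R$ denote the componentwise truncation of $u$ at the levels $\pm R$. The vector space $GSBV^p(\Omega)$ consists of the measurable maps $u$ with $u^R\in SBV(\Omega;\R^m)$ for all $R$, $\nabla u\in L^p$ and $\HH(J_u)<\infty$; see \cite[Section 2]{DFT}. The next statement collects results of Ambrosio \cite[Theorems 4.7, 4.36 and 5.29]{AFP}.

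\begin{theorem}\label{ambrosio}
Let $u_j\in GSBV^p(\Omega)$ satisfy
\begin{equation}\label{bound}
\sup_j\big(\|\nabla u_j\|_{L^p}+\HH(J_{u_j})\big)<\infty .
\end{equation}
\begin{itemize}
\item[(i)] If $u_j$ is bounded in $L^1$, a subsequence converges in measure.
\item[(ii)] If $u_j\to u$ in measure, then $u\in GSBV^p(\Omega)$, $\nabla u_j\rightharpoonup\nabla u$ in $L^p$, and $\HH(J_u)\le\liminf_j\HH(J_{u_j})$.
\item[(iii)] If $u_j,u\in SBV$ and $u_j\to u$ in $L^1$, then
\[
\int_\Omega h(x,u,\nabla u)\,dx\le\liminf_j\int_\Omega h(x,u_j,\nabla u_j)\,dx
\]
for every Carath\'eodory function $h$ which is quasiconvex in $\xi$ and satisfies $|\xi|^p\le h(x,s,\xi)\le C(1+|\xi|^p)$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lusin}
There are $\delta_*,C>0$ with the following property. If $\rho\in(0,1)$, $\delta\in(0,\delta_*)$, and $z\in GSBV^p(B_2)$ satisfies $\int_{B_2}|\nabla z|^p\le\delta$ and $\HH(J_z)\le\delta\rho$, then there is a Lipschitz map $v$ with
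\[
|\{v\ne z\}|\le C\delta\rho,\qquad\int_{B_2}|\nabla v|^p\le C\delta .
\]
\end{lemma}

\begin{proof}
We may assume that $z$ is scalar and, after a truncation at a high level, bounded. The Poincar\'e inequality of \cite{DCL} (see \cite[Theorem 4.14]{AFP}) gives a truncation $\bar z$ of $z$ and a constant $c$ with $|\{\bar z\ne z\}|\le C(\delta\rho)^{d/(d-1)}$ and $\int|\bar z-c|^p\le C\delta$. Assume $c=0$ and put $\lambda=\rho^{-1/p}$. Then $\hat z=\bar z^\lambda$ differs from $z$ on a set of measure at most $C\delta\rho$. By \cite[Theorem 5.36]{AFP} there is a $C\lambda$-Lipschitz function $v$ with
\[
|\{v\ne\hat z\}|\le C\lambda^{-1}\|\hat z\|_\infty\HH(J_{\hat z})+C\lambda^{-p}\|\nabla\hat z\|_{L^p}^p\le C\delta\rho .
\]
Finally, $\int|\nabla v|^p\le\delta+C\lambda^p\delta\rho\le C\delta$.
\end{proof}

\subsection{Auxiliary results}

Here $B=B_r$ with $1\le r\le2$, and constants do not depend on $r$. Let $X=W^{1-1/\bar q,\bar q}(\partial B)$ be the trace space of $W^{1,\bar q}(B)$. For $\theta\in(0,1)$, each $\phi\in X$ has an extension which vanishes in $\theta B$ and has $W^{1,\bar q}$ norm at most $C_\theta\|\phi\|_X$. The exponent $\bar q$ enters only through the critical Sobolev embedding \cite[Theorem 7.58]{Ad}
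\begin{equation}\label{embed}
W^{1,p}(\partial B)\hookrightarrow X .
\end{equation}

\begin{lemma}\label{compact}
If $\phi_k\in W^{1,p}(\partial B)$, $\phi_k\to\phi$ in $L^p(\partial B)$, and $|\nabla_\tau\phi_k|^p$ is equi-integrable on $\partial B$, then $\phi_k\to\phi$ in $X$.
\end{lemma}

\begin{proof}
By Lipschitz truncation \cite[Section 6.6.3]{EG} and equi-integrability, for each $\e>0$ the sequence lies within $W^{1,p}$ distance $\e$ of a bounded subset of $W^{1,\infty}(\partial B)$. Such a set is relatively compact in $X$. By \eqref{embed}, $(\phi_k)$ is totally bounded in $X$.
\end{proof}

Fix a continuous $g$ with $0\le g\le L(1+|\cdot|^{\bar q})$. For $u\in W^{1,p}(B)$ set
\[
\mm(u,B)=\inf\Big\{\int_Bg(\nabla w)\,dx:\ w\in u+W^{1,p}_0(B)\Big\}.
\]
This number depends only on the trace $\phi$ of $u$, and we also denote it by $\mm(\phi,B)$.

\begin{lemma}\label{usc}
The function $\mm(\cdot,B)$ is upper semicontinuous on $X$, and $\mm(\phi,B)\le C(1+\|\phi\|_X^{\bar q})$.
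\end{lemma}

\begin{proof}
The bound follows by testing with an extension $z\in W^{1,\bar q}(B)$ of $\phi$. Let $\phi_k\to\phi$ in $X$, take $r=1$ by scaling, and let $u\in W^{1,p}(B)$ have trace $\phi$. For $\theta\in(1/2,1)$ put $s(t)=1-\min\{t-\theta,1-t\}$ and
\[
w(x)=\begin{cases}\theta u(x/\theta)&|x|\le\theta,\\ |x|\,z\big(s(|x|)x/|x|\big)&\theta<|x|<1.\end{cases}
\]
Then $w\in W^{1,p}(B)$ has trace $\phi$, and
\[
\int_{B\setminus\theta B}|\nabla w|^{\bar q}\le C\int_{B\setminus\theta B}\big(|z|^{\bar q}+|\nabla z|^{\bar q}\big).
\]
Add to $w$ an extension of $\phi_k-\phi$ which vanishes in $\theta B$ and tends to $0$ in $W^{1,\bar q}$. We obtain
\[
\limsup_k\mm(\phi_k,B)\le\theta^d\int_Bg(\nabla u)+C\int_{B\setminus\theta B}\big(1+|z|^{\bar q}+|\nabla z|^{\bar q}\big).
\]
Let $\theta\to1$ and take the infimum over $u$.
\end{proof}

\begin{lemma}\label{flat}
For $\xi\in\M$ and $\e>0$ there is $\delta>0$ such that every $\phi\in W^{1,p}(\partial B)$ with $\|\nabla_\tau\phi\|_{L^p}\le\delta$ has an extension $z\in W^{1,\bar q}(B)$ which is constant in $B_{1/2}$ and satisfies $\int_Bg(\xi+\nabla z)\le g(\xi)|B|+\e$.
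\end{lemma}

\begin{proof}
Subtract the mean of $\phi$. Poincar\'e's inequality and \eqref{embed} give an extension vanishing in $B_{1/2}$ with $\|\nabla z\|_{L^{\bar q}}\le C\delta$. The integral of $g$ is continuous on $L^{\bar q}$.
\end{proof}

\section{Free-discontinuity functionals with $(p,q)$-growth}

Unless stated otherwise, in this section $f:\M\to\R$ satisfies
\begin{itemize}
\item[$({\rm H}_1)$] $f$ is continuous;
\item[$({\rm H}_2)$] $|\xi|^p\le f(\xi)\le L(1+|\xi|^{\bar q})$ for all $\xi\in\M$.
\end{itemize}
The general case \eqref{pq}, \eqref{range} differs from this only by constants. With $\chi_k(\xi)=\min\{1,(k+1-|\xi|)^+\}$ we define
\begin{equation}\label{fk}
f_k=|\cdot|^p+\chi_k\min\{f-|\cdot|^p,k\},\qquad g_k=Qf_k,\qquad g=\sup_kg_k .
\end{equation}
Both sequences increase, and $f_k=f$ on any given bounded set for large $k$. Moreover
\[
|\cdot|^p\le g_k\le f_k\le|\cdot|^p+k,\qquad g\le f .
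\]
By (Q1) and (Q2), $g$ is continuous and $W^{1,p}$-quasiconvex. From now on $\mm$ refers to this $g$.

\subsection{A replacement lemma}

We first measure the cost of passing from $g_k$ to $g$ in a single ball. For $u\in W^{1,p}(B_2)$ let
\[
D_k(u)=\inf_{1<r<2}\Big(\mm(u,B_r)-\int_{B_r}g_k(\nabla u)\,dx\Big)^+ .
\]

\begin{lemma}[Replacement]\label{replace}
We have $D_k(u)\le C(1+\|\nabla u\|_{L^p(B_2)}^{\bar q})$ with $C$ independent of $k$. If $\Theta:[0,\infty)\to[0,\infty)$ is increasing and superlinear and $T<\infty$, then
\[
\lim_{k\to\infty}\ \sup\Big\{D_k(u):\ \int_{B_2}\Theta(|\nabla u|^p)\,dx\le T\Big\}=0 .
\]
\end{lemma}

\begin{proof}
We may assume that $u$ has mean zero. The first claim follows from \eqref{embed} and Lemma \ref{usc}, by choosing $r$ with $\|u\|_{W^{1,p}(\partial B_r)}\le C\|\nabla u\|_{L^p(B_2)}$.

For the second, let $u_k$ satisfy the constraint. It suffices to show that every subsequence has a further one along which $D_k(u_k)\to0$. We may suppose that $u_k\rightharpoonup u$ in $W^{1,p}(B_2)$. By Fubini's theorem and Fatou's lemma there are $r\in(1,2)$ and a subsequence such that the traces of $u_k$ belong to $W^{1,p}(\partial B_r)$, converge in $L^p$ to that of $u$, and
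\[
\sup_k\int_{\partial B_r}\Theta(|\nabla_\tau u_k|^p)\,d\HH<\infty .
\]
By Lemma \ref{compact} the traces converge in $X$. Lemma \ref{usc}, and (Q2) applied to each $g_j$, give $\mm(u,B_r)<\infty$ and
\[
\limsup_k\mm(u_k,B_r)\le\mm(u,B_r)\le\sup_j\int_{B_r}g_j(\nabla u)\le\liminf_k\int_{B_r}g_k(\nabla u_k).\qedhere
\]
\end{proof}

The equi-integrability required here is automatic for nearly optimal maps.

\begin{lemma}\label{equi}
If $v_k\in\ell_\xi+W^{1,p}_0(B_2)$ and $\limsup_k\fint_{B_2}g_k(\nabla v_k)\le g(\xi)$, then $|\nabla v_k|^p$ is equi-integrable.
\end{lemma}

\begin{proof}
The sequence is bounded in $W^{1,p}$. Consider any subsequence along which the distributions of $\nabla v_k$ converge weakly, to $\nu$ say. Since $g_j-|\cdot|^p$ is bounded and continuous, and $g_k\ge g_j$ for $k\ge j$, (Q3) yields
\[
g(\xi)-\limsup_k\fint_{B_2}|\nabla v_k|^p\ge\int(g_j-|\cdot|^p)\,d\nu\ge g_j(\xi)-\int|\cdot|^p\,d\nu .
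\]
Letting $j\to\infty$ we get $\limsup_k\fint|\nabla v_k|^p\le\int|\cdot|^p\,d\nu$. Together with the weak convergence, this implies equi-integrability.
\end{proof}

\begin{proposition}\label{key}
For every $\xi\in\M$ and $\eta>0$ there are $w\in\ell_\xi+W^{1,p}_0(B_2)$ and a compact set $G\subset B_2$ with $|G|\ge|B_1|/3$ such that
\[
\int_Gf(\nabla w)\,dx+\int_{B_2\setminus G}g(\nabla w)\,dx\le(g(\xi)+\eta)|B_2| .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: The bad set.} Choose $u_k\in\ell_\xi+W^{1,\infty}_0(B_1)$ with $\fint_{B_1}f_k(\nabla u_k)\le g_k(\xi)+1/k$, and extend it by $\ell_\xi$. Since $g_k(\nabla u_k)\le g(\xi)+\chi_{B_1}f_k(\nabla u_k)$, there is $E$ independent of $k$ such that the open set
\[
O_k=\{M(g_k(\nabla u_k))>E\}
\]
lies in $B_2$ and has measure at most $|B_1|/2$. Outside $O_k$ we have $|\nabla u_k|^p\le E$ a.e.

Cover $O_k$ by Whitney balls $B^i=B_{\rho_i}(x_i)$, which depend on $k$. For some $N=N(d)$ they have the following properties: $2B^i\subset O_k$; $NB^i\not\subset O_k$; each $2B^i$ meets at most $N$ of the balls $2B^j$, itself included; and for these, $\rho_j\le N\rho_i$. In particular $\fint_{2B^i}g_k(\nabla u_k)\le CE$. We divide the balls into $N$ families so that the doubled balls within each family are disjoint.

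\emph{Step 2: Successive replacements.} For $l=0,\dots,N$ we construct maps $u_k^l\in\ell_\xi+W^{1,p}_0(B_2)$, equal to $u_k$ outside $O_k$, and sets $G_k^l\subset B_1$, such that
\begin{gather}
\fint_{2B^i}g_k(\nabla u_k^l)\le E_l\quad\text{for all $i$ and $k$},\label{ind1}\\
\limsup_kI_k^l\le g(\xi)|B_2|,\quad\text{where }I_k^l=\int_{G_k^l}f_k(\nabla u_k^l)+\int_{B_2\setminus G_k^l}g(\nabla u_k^l).\label{ind2}
\end{gather}
Both properties hold for $u_k^0=u_k$ and $G_k^0=B_1$. Suppose they hold for $l-1$. For $B^i$ in the $l$-th family put
\[
\e_i=D_k\big(\rho_i^{-1}u_k^{l-1}(x_i+\rho_i\,\cdot)\big)+1/k .
\]
By \eqref{ind1} and Lemma \ref{replace}, $\e_i\le C_l$ with $C_l$ independent of $i$ and $k$. There are a concentric ball $\hat B^i$ with $B^i\subset\hat B^i\subset2B^i$ and a map $w_i\in u_k^{l-1}+W^{1,p}_0(\hat B^i)$ such that
\begin{equation}\label{wi}
\int_{\hat B^i}g(\nabla w_i)\le\int_{\hat B^i}g_k(\nabla u_k^{l-1})+\e_i\rho_i^d .
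\end{equation}
Let $u_k^l=w_i$ in each $\hat B^i$ and $u_k^l=u_k^{l-1}$ elsewhere, and let $G_k^l=G_k^{l-1}\setminus\bigcup_i\hat B^i$. The balls are disjoint and $g\ge|\cdot|^p$, so $u_k^l\in\ell_\xi+W^{1,p}_0(B_2)$. Estimate \eqref{ind1} for $l$ follows from \eqref{wi}, since each $2B^j$ meets at most $N$ modified balls, all of comparable size.

As $g_k\le\min\{f_k,g\}$, \eqref{wi} also gives $I_k^l\le I_k^{l-1}+\sum_i\e_i\rho_i^d$. For the same reason, \eqref{ind2} for $l-1$ allows us to apply Lemma \ref{equi} to $u_k^{l-1}$. Thus
\[
S=\sup_k\int_{B_2}\Theta(|\nabla u_k^{l-1}|^p)<\infty
\]
for some increasing superlinear $\Theta$. The balls of the $l$-th family with $\int_{2B^i}\Theta(|\nabla u_k^{l-1}|^p)>T\rho_i^d$ satisfy $\sum\rho_i^d\le S/T$. On the others, $\e_i\to0$ uniformly as $k\to\infty$, by Lemma \ref{replace}. Hence $\limsup_k\sum_i\e_i\rho_i^d\le C_lS/T$ for every $T$, which proves \eqref{ind2} for $l$.

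\emph{Step 3: Conclusion.} The balls $\hat B^i$ of all the families have union $O_k$, so $G_k^N=B_1\setminus O_k$. On this set $|\nabla u_k^N|^p\le E$ a.e., and therefore $f_k(\nabla u_k^N)=f(\nabla u_k^N)$ for large $k$. Take $w=u_k^N$ with $k$ large, and a compact $G\subset G_k^N$ with $|G|\ge|B_1|/3$. Shrinking the set does not increase the energy, because $g\le f$.
\end{proof}

\subsection{The $W^{1,p}$-quasiconvex envelope}

\begin{proposition}\label{sobolev}
Let $A\subset\R^d$ be bounded and open, let $u\in W^{1,p}(A)$ with $g(\nabla u)\in L^1(A)$, and let $\eta>0$. Then there is $w\in u+W^{1,p}_0(A)$ with
\[
\|w-u\|_{L^p}\le\eta,\qquad\int_Af(\nabla w)\,dx\le\int_Ag(\nabla u)\,dx+\eta .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Modification in a small ball.} Let $v\in W^{1,p}(A)$ with $g(\nabla v)\in L^1$, and let $\e>0$. We claim that for a.e.\ $x_0$ and all small $\rho$, setting $B=B_{2\rho}(x_0)$, there are $\tilde v\in v+W^{1,p}_0(B)$ and a compact $G\subset B$ with
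\begin{equation}\label{oneball}
|G|\ge c|B|,\qquad\int_Gf(\nabla\tilde v)+\int_{B\setminus G}g(\nabla\tilde v)\le\int_Bg(\nabla v)+\e|B|,
\end{equation}
where $c=c(d)>0$.

Let $x_0$ be an $L^p$ Lebesgue point of $\nabla v$ and a Lebesgue point of $g(\nabla v)$, and put $\xi=\nabla v(x_0)$. The gradients of $z_\rho(y)=\rho^{-1}v(x_0+\rho y)-\xi y$ tend to $0$ in $L^p(B_2)$. Hence the tangential gradients tend to $0$ in $L^p(\partial B_r)$ for suitable radii $r=r(\rho)\in(1,2)$. By Lemma \ref{flat} we can modify $v$ in $B_{r\rho}(x_0)$ so that it becomes affine with gradient $\xi$ in $B_{\rho/2}(x_0)$, while its $g$-energy increases by at most $o(\rho^d)$. In $B_{\rho/2}(x_0)$ we then insert a scaled copy of the map of Proposition \ref{key}, with $\e$ in place of $\eta$. This gives \eqref{oneball}.

\emph{Step 2: Iteration.} Starting from $w_0=u$ and $G_0=\emptyset$, we construct $w_n\in u+W^{1,p}_0(A)$ and increasing compact sets $G_n\subset A$ with
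\begin{equation}\label{iter}
\int_{G_n}f(\nabla w_n)+\int_{A\setminus G_n}g(\nabla w_n)\le\int_Ag(\nabla u)+(1-2^{-n})\eta .
\end{equation}
Given $w_n$ and $G_n$, Vitali's theorem provides finitely many disjoint balls in $A\setminus G_n$ which cover half of its measure, and in which Step 1 applies to $v=w_n$ with $\e=2^{-n-1}\eta/|A|$. Modify $w_n$ in these balls to obtain $w_{n+1}$, and add the corresponding sets $G$ to $G_n$. Then \eqref{iter} persists, $w_{n+1}=w_n$ near $G_n$, and
\[
|A\setminus G_{n+1}|\le(1-c/2)|A\setminus G_n| .
\]
By \eqref{iter} the gradients are bounded in $L^p$. So Poincar\'e's inequality gives $\|w_{n+1}-w_n\|_{L^p}\le2^{-n-1}\eta$ if the balls are small enough.

It follows that $w_n$ converges in $L^p$, and weakly in $W^{1,p}$, to some $w\in u+W^{1,p}_0(A)$, with $\nabla w=\nabla w_n$ a.e.\ in $G_n$. The sets $G_n$ exhaust almost all of $A$, and \eqref{iter} concludes the proof.
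\end{proof}

\begin{theorem}\label{envelope}
If $f$ satisfies $({\rm H}_1)$ and $({\rm H}_2)$, then $Q_pf=\sup_kQf_k$. In particular, $Q_pf$ is continuous and $W^{1,p}$-quasiconvex, and $f$ is $W^{1,p}$-quasiconvex if and only if it is an increasing limit of nonnegative quasiconvex functions with $p$-growth.
\end{theorem}

\begin{proof}
We have $g=Q_pg\le Q_pf$. Proposition \ref{sobolev} with $u=\ell_\xi$ and $A=B_1$ gives the reverse inequality. The last assertion follows from this and (Q2).
\end{proof}

By (Q3) and monotone convergence, a $W^{1,p}$-quasiconvex $f$ as above is closed $W^{1,p}$-quasiconvex. Proposition \ref{sobolev} and (Q2) show that $\int Q_pf(\nabla u)$ is the relaxation of $\int f(\nabla u)$ in $W^{1,p}$.

\subsection{Lower semicontinuity and relaxation. Weak minimizers}

\begin{theorem}[Lower semicontinuity]\label{lsc}
Let $f:\Omega\times\R^m\times\M\to[0,\infty)$ be a Carath\'eodory function. Suppose that, for a.e.\ $x$ and every $s$, the function $f(x,s,\cdot)$ is $W^{1,p}$-quasiconvex and satisfies $f(x,s,\xi)\le L(x,s)(1+|\xi|^{\bar q})$ for some finite $L(x,s)$. If $u_j\in GSBV^p(\Omega)$ satisfy \eqref{bound} and $u_j\to u$ in measure, then
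\[
\int_\Omega f(x,u,\nabla u)\,dx\le\liminf_{j\to\infty}\int_\Omega f(x,u_j,\nabla u_j)\,dx .
\]
\end{theorem}

\begin{proof}
Assume first that $u_j,u\in SBV$ and $u_j\to u$ in $L^1$. For $\e>0$ put $f^\e=f/\e+|\xi|^p$, and define $f_k^\e$ and $g_k^\e$ by \eqref{fk} for each fixed $(x,s)$. By Theorem \ref{envelope}, $g_k^\e$ increases to $f^\e$.

The function $g_k^\e$ is measurable in $x$, because the infimum defining it can be taken over a countable set. It is continuous in $(s,\xi)$, because $f_k^\e(x,s,\cdot)-|\cdot|^p$ depends continuously on $s$ in the uniform norm and $|Qh-Qh'|\le\sup|h-h'|$. Theorem \ref{ambrosio}(iii) therefore yields
\[
\e\int_\Omega g_k^\e(x,u,\nabla u)\le\liminf_j\int_\Omega f(x,u_j,\nabla u_j)+\e\sup_j\|\nabla u_j\|^p_{L^p}.
\]
Let $k\to\infty$ and then $\e\to0$.

In general, take $\psi\in C_c((-R,R)^m;[0,1])$ and apply the first case to the density $\psi(s)f(x,s,\xi)$ and to the truncations $u_j^R$. The integrals of this density are unchanged by the truncation. Letting $R\to\infty$ and $\psi\uparrow1$ gives the claim.
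\end{proof}

\begin{theorem}[Relaxation]\label{relax}
Let $f$ satisfy $({\rm H}_1)$ and $({\rm H}_2)$. The lower semicontinuous envelope of \eqref{model} on $GSBV^p(\Omega)$, with respect to convergence in measure, is
\[
\overline F(u)=\int_\Omega Q_pf(\nabla u)\,dx+\HH(J_u).
\]
In particular, $F$ is lower semicontinuous if and only if $f$ is $W^{1,p}$-quasiconvex.
\end{theorem}

\begin{proof}
Recall that $Q_pf=g$. We have $\overline F\le F$, and $\overline F$ is lower semicontinuous by Theorems \ref{lsc} and \ref{ambrosio}(ii). It remains to approximate a given $u$ with $\overline F(u)<\infty$.

Almost every $x_0$ is a Lebesgue point as in the proof of Proposition \ref{sobolev} and satisfies $\HH(J_u\cap B_{2\rho}(x_0))=o(\rho^d)$. With $\xi=\nabla u(x_0)$ and $z_\rho(y)=\rho^{-1}u(x_0+\rho y)-\xi y$, this gives
\[
\int_{B_2}|\nabla z_\rho|^p=o(1),\qquad\HH(J_{z_\rho}\cap B_2)=o(\rho).
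\]
Let $v_\rho$ be given by Lemma \ref{lusin}. By Fubini's theorem there is $r=r(\rho)\in(1,2)$ such that $\|\nabla_\tau v_\rho\|_{L^p(\partial B_r)}=o(1)$, and the outer trace of $z_\rho$ on $\partial B_r$ equals $v_\rho$ outside a set of area $o(\rho)$.

Extend $v_\rho|_{\partial B_r}$ by Lemma \ref{flat}, scale back, and apply Proposition \ref{sobolev} in $B=B_{r\rho}(x_0)$. We obtain $w_B\in W^{1,p}(B)$, whose trace equals the outer trace of $u$ outside a set of area $o(\rho^d)$, and such that
\[
\int_Bf(\nabla w_B)\le\int_Bg(\nabla u)+o(\rho^d),\qquad\int_B\min\{1,|w_B-u|\}=o(\rho^d).
\]
The last estimate follows from Poincar\'e's inequality and $|\{v_\rho\ne z_\rho\}|=o(1)$.

Given $\e>0$, cover almost all of $\Omega$ by disjoint closed balls of this kind, in which the three errors are at most $\e|B|$. Let $w=w_B$ in each ball. Replacing $u$ by $w$ in only finitely many of the balls gives maps in $GSBV^p(\Omega)$ which satisfy \eqref{bound} and converge a.e.\ to $w$. By Theorem \ref{ambrosio}(ii), $w\in GSBV^p(\Omega)$ and $\HH(J_w)\le\HH(J_u)+\e|\Omega|$. Hence
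\[
F(w)\le\overline F(u)+2\e|\Omega|,\qquad\int_\Omega\min\{1,|w-u|\}\le\e|\Omega| .
\]
The last assertion follows by evaluating $F$ and $\overline F$ on affine maps.
\end{proof}

\begin{corollary}\label{exist}
Let $f$ be as in Theorem \ref{lsc}, with $f(x,s,\xi)\ge c|\xi|^p$ for some $c>0$. Let $\alpha>0$, $r\ge1$ and $u_0\in L^r(\Omega;\R^m)$. Then
\[
\int_\Omega f(x,u,\nabla u)\,dx+\alpha\int_\Omega|u-u_0|^r\,dx+\HH(J_u)
\]
attains its infimum on $GSBV^p(\Omega)$.
\end{corollary}

\begin{proof}
If the infimum is finite, a minimizing sequence is bounded in $L^1$ and satisfies \eqref{bound}. Apply Theorem \ref{ambrosio}(i)--(ii), Theorem \ref{lsc} and Fatou's lemma.
\end{proof}

\begin{remark}\label{det}
Let $p\ge d=m$, and let $\psi:\R\to[0,+\infty]$ be convex and lower semicontinuous. Theorem \ref{lsc} and Corollary \ref{exist} remain true if $\psi(\det\nabla u)$ is added to the density, since $\psi$ is an increasing limit of nonnegative convex Lipschitz functions. On the other hand, for $p<d$ ordinary quasiconvexity is not enough. The first density in \eqref{examples} is polyconvex, but incompressible cavitation \cite{Ba} gives $Q_2f(\lambda I)\le C\lambda^2<f(\lambda I)$ for large $\lambda$.
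\end{remark}

\section{Optimality of the exponent}

\begin{theorem}\label{sharp}
Let $d\ge4$, $m=d(d-1)/2$, $1<p<\infty$ and
\begin{equation}\label{qlarge}
q>\max\Big\{\frac{pd}{d-1},\ \frac2{\sqrt{3-6/d}-1}\Big\}.
\end{equation}
There is a continuous $W^{1,p}$-quasiconvex $f$ with $|\xi|^p\le f(\xi)\le C(1+|\xi|^q)$ such that, for every bounded open $\Omega$:
\begin{itemize}
\item[(i)] $\int_\Omega f(\nabla u)\,dx$ is sequentially weakly lower semicontinuous on $u_0+W^{1,p}_0(\Omega)$ for every Lipschitz map $u_0$;
\item[(ii)] there are compactly supported $u_j\in SBV(\Omega;\R^m)$ with $u_j\to0$ in $L^p$, $\HH(J_{u_j})\to0$ and $\limsup_j\int_\Omega f(\nabla u_j)\,dx<f(0)|\Omega|$.
\end{itemize}
\end{theorem}

For $p\ge7$, condition \eqref{qlarge} is simply $q>\bar q$. The proof occupies the rest of the paper.

\subsection{A rigid cone of matrices}

Put $n=d-1$, write $x=(y,t)\in\R^n\times\R$, and identify $\R^m$ with the symmetric $n\times n$ matrices. We regard $\R^{m\times n}$ as the subspace of $\M$ where the last column vanishes, and denote by $\xi'$ the projection of $\xi$ onto it. The number $\beta_*=(\sqrt{3d(d-2)}-d)/2$ is the positive root of
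\[
2(1+\beta)^2=(n-1)(n-2\beta),
\]
and $\beta_*<(n-2)/2$. By \eqref{qlarge} we can fix $\beta\neq1$ with
\[
d/q<\beta<\min\{\beta_*,n/p\}.
\]
Note that $q>2$. The map
\[
U(y)=|y|^{-1-\beta}\,y\otimes y
\]
belongs to $W^{2,2}_{\rm loc}(\R^n)\cap W^{1,p}_{\rm loc}(\R^n)$. Its trace-free part, and the monotonicity \eqref{mono} below, appear in \cite{SY}. We have $\nabla U(y)=T(|y|^{-1-\beta}y)$, where, for $\varrho\ge0$ and $|\theta|=1$,
\[
T(\varrho\theta)_{ijk}=\varrho\big(\delta_{ik}\theta_j+\delta_{jk}\theta_i-(1+\beta)\theta_i\theta_j\theta_k\big).
\]
The map $T$ is odd and Lipschitz, and it has a linear left inverse, since $\sum_jT(W)_{ijj}=(n-\beta)W_i$. So $K=T(\R^n)$ is a closed cone with $K=-K$, and $\nabla U$ is a diffeomorphism of $\R^n\setminus\{0\}$ onto $K\setminus\{0\}$. For $\xi\in\M$ set
\[
e(\xi)=\operatorname{dist}(\xi,K),\qquad h(\xi)=|\xi|^{q-1}e(\xi).
\]
Then $|\xi-\xi'|\le e(\xi)\le|\xi|$ and $e(\xi')\le e(\xi)$. Let $\Pi_A$ be the orthogonal projection onto the normal space of $K$ at $A$. By smoothness, for $A$ in a compact subset of $K\setminus\{0\}$,
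\begin{equation}\label{normal}
|\Pi_A(\xi-A)|\le e(\xi)+C|\xi-A|^2\qquad\text{for all }\xi\in\M .
\end{equation}

The quadratic form $P(\xi)=\sum_{i,j,k\le n}(\xi_{ijj}\xi_{ikk}-\xi_{ijk}\xi_{ikj})$ is a sum of $2\times2$ minors. With $\tau=\theta\cdot\theta'$ and $b_0=(n-1)(n-2\beta)$, its polar form satisfies
\begin{align*}
P(T(\theta),T(\theta'))&=(n-\beta)^2\tau-(n-1-4\beta)\tau-(1+\beta)^2\tau^3\\
&=b_0\tau+(1+\beta)^2(\tau-\tau^3).
\end{align*}
Consequently
\begin{equation}\label{mono}
\begin{split}
P\big(T(\varrho\theta)-T(\varrho'\theta')\big)&=b_0(\varrho-\varrho')^2+2\varrho\varrho'(1-\tau)\big(b_0-(1+\beta)^2\tau(1+\tau)\big)\\
&\ge\big(b_0-2(1+\beta)^2\big)|\varrho\theta-\varrho'\theta'|^2,
\end{split}
\end{equation}
and the last constant is positive. After multiplying $P$ by a positive number, Young's inequality gives
\begin{equation}\label{mono2}
|\xi-\zeta|^2\le P(\xi-\zeta)+C\big(e(\xi)^2+e(\zeta)^2\big)\qquad\text{for all }\xi,\zeta\in\M .
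\end{equation}
Let $v,w$ be $W^{1,2}$ maps on an open subset of $\R^n$, and let $\psi$ be a cut-off function there. Since $\int P(\nabla(\psi(w-v)))=0$, we obtain
\begin{equation}\label{cacc}
\int\psi^2|\nabla w-\nabla v|^2\le C\int|\nabla\psi|^2|w-v|^2+C\int\psi^2\big(e(\nabla w)^2+e(\nabla v)^2\big).
\end{equation}

We also note that \emph{at each $y\ne0$ the Hessians of the components of $U$ span the symmetric matrices}. Indeed, suppose that the Hessian of $|y|^{-1-\beta}Sy\cdot y$ vanishes at a point, with $S$ symmetric. The degree $1-\beta$ is neither $0$ nor $1$, so by Euler's identity the whole $2$-jet vanishes there. Then so does the $2$-jet of $Sy\cdot y$, and $S=0$. Counting dimensions proves the assertion. As a consequence,
\begin{equation}\label{scalar}
D^2U^{ij}(y)Z\ \text{ is symmetric for all }i,j\quad\Longrightarrow\quad Z\in\R I .
\end{equation}

\begin{lemma}\label{Qh}
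There is $c>0$ such that $Qh\ge ch$.
\end{lemma}

\begin{proof}
By homogeneity we may take $|\xi|=1$. Let $\phi\in W^{1,\infty}_0(B_1)$, and put $\zeta=\xi+\nabla\phi$, $I=\fint h(\zeta)$ and $\sigma^2=\fint|\nabla\phi|^2$. Average \eqref{mono2} over the pairs $(\zeta(x),\zeta(x'))$. The term with $P$ has mean zero, so $\sigma^2\le C\fint e(\zeta)^2$. Distinguishing whether $|\zeta|\le\delta$, we have for $\delta\le1/2$
\[
e(\zeta)^2\le4\delta^2|\nabla\phi|^2+\delta^{2-q}h(\zeta),\qquad e(\zeta)\le2|\nabla\phi|^2+2^{q-1}h(\zeta).
\]
With $\delta$ small, it follows that $\sigma^2+\fint e(\zeta)\le CI$.

If $e(\xi)$ is smaller than a suitable constant, average \eqref{normal} with $A$ a point of $K$ nearest to $\xi$. This gives $e(\xi)\le CI+Ce(\xi)^2$, and so $I\ge c\,e(\xi)$. Otherwise, $e(\xi)\le\fint e(\zeta)+\sigma\le CI+C\sqrt I$ gives $I\ge c$.
\end{proof}

\subsection{Rigidity estimates}

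In this subsection all balls lie in $\R^n$. Let $\mathcal S$ consist of $0$ and of the gradient fields
\[
V_\pi(y)=\nabla U(\lambda y+b),\qquad\pi=(\lambda,b)\in\R^{1+n}\setminus\{0\}.
\]
This family is invariant under translations, dilations and multiplication by real numbers. On each ball $B$, the map $\pi\mapsto V_\pi\in L^2(B)$ is injective, positively homogeneous of degree $-\beta$, and of class $C^1$, because $U\in W^{2,2}_{\rm loc}$. Hence $\mathcal S$ is closed in $L^2(B)$ and its bounded subsets are relatively compact. Since $|\nabla U(y)|$ is a multiple of $|y|^{-\beta}$,
\begin{equation}\label{A1}
|V|^2\ge c\fint_B|V|^2\quad\text{a.e.\ in }B,\text{ for all }V\in\mathcal S .
\end{equation}
The next proof uses an argument in the spirit of \cite{JOP}.

\begin{lemma}\label{classify}
If $v\in W^{1,2}(B)$ and $\nabla v\in K$ a.e., then $\nabla v\in\mathcal S$.
\end{lemma}

\begin{proof}
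Applying \eqref{cacc} to translates of $v$ gives $v\in W^{2,2}_{\rm loc}(B)$. So $\nabla v=T(W)$ with $W\in W^{1,2}_{\rm loc}$. On $S=\{W\ne0\}$ put $Z=|W|^{-1-1/\beta}W$, so that $\nabla v=\nabla U(Z)$. By the symmetry of $D^2v$ and \eqref{scalar}, the approximate gradient of $Z$ equals $\mu I$ a.e.\ in $S$, for some function $\mu$.

For $\gamma\in C_c^\infty(\R^n)$, the field $\chi_S\nabla\gamma(Z)$ is a $C^1$ Lipschitz function of $W$. Its gradient $\chi_S\,\mu D^2\gamma(Z)$ is symmetric, so the field is curl-free. Take $\gamma(z)=\Gamma(z_i)\psi(z/R)$, where $\Gamma'\in C_c^\infty(\R)$ and $\psi$ is a cut-off equal to $1$ near $0$, and let $R\to\infty$. We find that $\chi_S\Gamma'(Z_i)e_i$ is curl-free. Thus $\chi_S\Gamma'(Z_i)$ depends only on $y_i$.

Letting $\Gamma'\uparrow1$ for two different indices shows that $\chi_S$ is constant. If $\chi_S=0$, then $\nabla v=0$. If $\chi_S=1$, then $Z_i$ depends only on $y_i$, and so does $\mu=\partial_iZ_i$. As $i$ is arbitrary, $\mu$ is a constant $\lambda$. The same limit $R\to\infty$ in $\nabla(\gamma(Z))=\lambda\nabla\gamma(Z)$ shows that $\Gamma(Z_i)$ has weak gradient $\lambda\Gamma'(Z_i)e_i$. Hence $Z=\lambda y+b$.
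\end{proof}

For a given map $w$ we write
\[
a(B)=\Big(\fint_B|\nabla w|^2\Big)^{1/2},\qquad\E(B)=\min_{V\in\mathcal S}\Big(\fint_B|\nabla w-V|^2\Big)^{1/2}.
\]

\begin{lemma}[Decay estimate]\label{decay}
For each $\e>0$ there is $C_\e$ such that every $w\in W^{1,2}(2B)$ satisfies
\[
\E(B)^2\le\e\,\E(2B)^2+C_\e\fint_{2B}e(\nabla w)^2 .
\]
\end{lemma}

\begin{proof}
Otherwise, after scaling, there are maps $w_j$ with $\E(B_2)=1$, $\E(B_1)^2>\e$ and $e(\nabla w_j)\to0$ in $L^2(B_2)$. Let $\nabla v_j\in\mathcal S$ be optimal in $B_2$. We normalize $w_j$ and $v_j$ to have mean zero.

If $\nabla v_j$ is bounded in $L^2(B_2)$, a subsequence of $w_j$ converges in $L^2(B_2)$, and in $W^{1,2}_{\rm loc}(B_2)$ by \eqref{cacc}. The gradient of the limit belongs to $\mathcal S$ by Lemma \ref{classify}, contradicting $\E(B_1)^2>\e$.

So we may assume that $\nabla v_j=t_jV_{\pi_j}$ with $t_j\to\infty$, $|\pi_j|=1$ and $\pi_j\to\pi=(\lambda,b)$, and that $z_j=w_j-v_j\rightharpoonup z$ in $W^{1,2}(B_2)$. On compact subsets of the connected open set $O=\{y\in B_2:\lambda y+b\ne0\}$, \eqref{normal} gives
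\[
|\Pi_{V_{\pi_j}}\nabla z_j|\le e(\nabla w_j)+C|\nabla z_j|^2/t_j\to0\quad\text{in }L^1 .
\]
Therefore $\nabla z$ is tangent to $K$ at $V_\pi$. That is, $\nabla z=D^2U(\lambda y+b)Y$ for some $Y\in L^2_{\rm loc}(O;\R^n)$.

Take the curl of this identity. The third derivatives of $U$ cancel, so $D^2U^{ij}(\lambda y+b)\nabla Y$ is a symmetric matrix of distributions. Every constant symmetric matrix is a combination of these Hessians with smooth coefficients. Hence $\nabla Y=\mu I$ for some distribution $\mu$, which is constant since $\partial_k\mu=\partial_i\partial_kY_i=0$ for $i\ne k$. Thus $Y=\mu y+b'$, and $\nabla z$ is the derivative of $V_\pi$ in the direction $\pi'=(\mu,b')$.

Let $\tilde v_j$ have mean zero and gradient $t_jV_{\pi_j+\pi'/t_j}$. Then $\tilde v_j-v_j\to z$ in $W^{1,2}(B_2)$, so $w_j-\tilde v_j\to0$ in $L^2(B_2)$. By \eqref{cacc}, $\E(B_1)\to0$, which is again a contradiction.
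\end{proof}

\begin{lemma}\label{rigid}
There are $\delta_0\in(0,1)$ and $C$ such that, if $w\in W^{1,2}_{\rm loc}(\R^n)$ has bounded gradient outside a compact set, then for every ball $B$
\begin{gather}
\E(B)^2\le C\sup_{j\ge1}\fint_{2^jB}e(\nabla w)^2,\label{rig1}\\
a(B)^q\,\big|\{y\in B:|\nabla w|\le\delta_0a(B)\}\big|\le C|B|\sup_{j\ge1}\fint_{2^jB}h(\nabla w).\label{rig2}
\end{gather}
\end{lemma}

\begin{proof}
The sequence $\E(2^jB)$ is bounded, so \eqref{rig1} follows by iterating Lemma \ref{decay} with $\e=1/2$. Next, for $\delta_0$ small,
\begin{equation}\label{small}
a(B)^2\,\big|\{y\in B:|\nabla w|\le\delta_0a(B)\}\big|\le C|B|\,\E(B)^2 .
\end{equation}
This is trivial if $\E(B)\ge a(B)/2$. Otherwise the optimal field satisfies $|V|\ge c\,a(B)$ in $B$ by \eqref{A1}, and \eqref{small} is Chebyshev's inequality.

We may assume $a(B)>0$. By \eqref{small}, for $\delta\le\delta_0$,
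\[
\fint_Be(\nabla w)^2\le C\delta^2\E(B)^2+(\delta a(B))^{2-q}\fint_Bh(\nabla w).
\]
We use this on $2^jB$, where $a(2^jB)\ge2^{-jn/2}a(B)$. With $\delta$ small in terms of $\e$, Lemma \ref{decay} gives
\[
\E(2^{j-1}B)^2\le2\e\,\E(2^jB)^2+C'_\e\,2^{jn(q-2)/2}a(B)^{2-q}\fint_{2^jB}h(\nabla w).
\]
Choose $\e$ with $2\e\,2^{n(q-2)/2}\le1/2$ and iterate. We get $\E(B)^2\le Ca(B)^{2-q}\sup_j\fint_{2^jB}h(\nabla w)$, and \eqref{small} yields \eqref{rig2}.
\end{proof}

\subsection{Singular tubes do not end. Proof of Theorem \ref{sharp}}

Let $D=\{|y|<1\}\times(-1,1)$.

\begin{proposition}\label{korn}
There are constants $\Lambda$ and $C$ such that every $u\in W^{1,2}_{\rm loc}(\R^d)$ with $|\nabla u|\le R$ a.e.\ outside $D$ satisfies
\[
\int_D|\nabla u|^q\,dx\le\Lambda\int_Dh(\nabla u)\,dx+CR^q .
\]
\end{proposition}

\begin{proof}
We may assume that $H(t)=R^q+\int_{\{|y|<1\}}h(\nabla u(y,t))\,dy$ is locally integrable. We work with the slices $w=u(\cdot,t)$, and balls lie in $\R^n$.

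\emph{Step 1: A Morrey bound.} Let $B$ have radius $r\le1$, and put $\omega(t)=r^{-1}\fint_B|w-(w)_B|$, where $(w)_B$ is the mean of $w$. The function $\omega$ is absolutely continuous, and
\[
\omega\le Ca(B),\qquad|\omega'|\le2r^{-1}\fint_B|\partial_tu| .
\]
Where $|\nabla u|\le\delta_0a(B)$ we have $|\partial_tu|\le a(B)$, and elsewhere $|\partial_tu|\le(\delta_0a(B))^{1-q}h(\nabla u)$. By \eqref{rig2},
\[
a(B)^{q-1}\fint_B|\partial_tu|\le Cr^{-n}H(t).
\]
Hence $|(\omega^q)'|\le Cr^{-d}H$. Since $\omega\le CR$ for $t<-1$, we conclude that for a.e.\ $t\in(-1,1)$ and all balls of radius $r\le1$
\begin{equation}\label{morrey}
\fint_B|w-(w)_B|\le C_u\,r^{1-d/q}.
\end{equation}
We fix such a $t$ with $H(t)<\infty$. The constant $C_u$ will not enter the final estimate.

\emph{Step 2: Absence of poles.} Fix $\gamma\in(d/q,\beta)$ and $s\in(2,q)$ with $n/s<\gamma$. Let
\[
\sigma(B)=\sup_{B'\supset B}\Big(\fint_{B'}e(\nabla w)^s\Big)^{1/s}.
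\]
By \eqref{rig1}, $\E(B)\le C\sigma(B)$. We claim that there is $\delta_1>0$, independent of $w$, such that for all $B=B_r(y_0)$ and $\kappa\in\R$
\begin{equation}\label{nopole}
\delta_1|\kappa|r^{-\beta}\le\sigma(B)+\Big(\fint_B|\nabla w-\kappa\nabla U(\cdot-y_0)|^2\Big)^{1/2}.
\end{equation}

Suppose that \eqref{nopole} fails, and rescale to $B=B_1$ and $\kappa=1$. There is $\e_0>0$ such that every $V\in\mathcal S$ with $\fint_{B_1}|V-\nabla U|^2\le4\e_0^2$ has the form $\kappa'\nabla U(\cdot-y')$, with $\kappa'\ge2^{\gamma-\beta}$ and $|y'|\le1/2$. We construct nested balls $B^k=B_{2^{-k}}(y_k)$ and fields $V^k=\kappa_k\nabla U(\cdot-y_k)$ such that
\[
a_k:=\kappa_k2^{k\beta}\ge2^{k\gamma},\qquad\fint_{B^k}|\nabla w-V^k|^2\le\e_0^2a_k^2 .
\]
If $\delta_1\le\e_0$, this holds for $k=0$ with $V^0=\nabla U$. Given $V^k$, let $V^{k+1}$ be optimal for $\E(B^k)$. Then $\fint_{B^k}|V^{k+1}-V^k|^2\le4\e_0^2a_k^2$. So $V^{k+1}$ has the required form, with $a_{k+1}\ge2^\gamma a_k$ and $B^{k+1}\subset B^k$. Moreover, if $\delta_1$ is small,
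\[
\Big(\fint_{B^{k+1}}|\nabla w-V^{k+1}|^2\Big)^{1/2}\le C\sigma(B^k)\le C\delta_12^{kn/s}\le\e_0a_{k+1}.
\]
For $\e_0$ small, Poincar\'e's inequality now gives $\fint_{B^k}|w-(w)_{B^k}|\ge c\,2^{-k}2^{k\gamma}$ for all $k$. This contradicts \eqref{morrey}, since $\gamma>d/q$.

\emph{Step 3: Bounded comparison fields.} For every ball $B$ there is a field $V$ with
\begin{equation}\label{compare}
\sup_{2B}|V|\le Ca(4B),\qquad\fint_{2B}|\nabla w-V|^2\le C\sigma(B)^2 .
\end{equation}
Indeed, let $V$ be optimal for $\E(4B)$. If $V$ has no pole in $3B$, its modulus varies by a bounded factor on $2B$, and \eqref{compare} holds. Suppose instead that $V=\kappa\nabla U(\cdot-y_0)$ with $y_0\in3B$, and let $r$ be the radius of $B$. Then \eqref{nopole} gives $|\kappa|r^{-\beta}\le C\sigma(B)$. So $\fint_{4B}|V|^2\le C\sigma(B)^2$, and we may replace $V$ by $0$.

\emph{Step 4: Level sets.} We follow the method of \cite{CP}. Let $\delta\in(0,1)$, $\lambda>\lambda_0=2R/\delta$, and $O_\lambda=\{M(|\nabla w|^2)>\lambda^2\}$. This set is open and bounded, and
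\begin{equation}\label{weak}
|O_\lambda|\le C\lambda^{-2}\int_{B_1}|\nabla w|^2 .
\end{equation}
Cover it by balls $B^i\subset O_\lambda$ which touch its boundary, with the balls $\frac15B^i$ disjoint. Then $a(4B^i)\le\lambda$.

If $\sigma(B^i)>\delta\lambda$, then $B^i$ is contained in
\[
Z_\lambda=\{M(\chi_{B_1}e(\nabla w)^s)>(\delta\lambda)^s/2\}.
\]
Otherwise take $V$ from \eqref{compare} for $B^i$. Let $N$ be a large constant, independent of $\delta$. A ball $B'$ which meets $B^i$ and has $a(B')>N\lambda$ must lie in $2B^i$, since otherwise $5B'$ would meet the complement of $O_\lambda$. On such a ball $\fint_{B'}|\nabla w-V|^2>\lambda^2$. The weak type estimate for $M$ gives $|B^i\cap O_{N\lambda}|\le C\delta^2|B^i|$. Summing over $i$,
\[
|O_{N\lambda}|\le C\delta^2|O_\lambda|+|Z_\lambda| .
\]
Fix $\delta$ with $C\delta^2N^q\le1/2$. Multiply by $\lambda^{q-1}$, integrate over $(\lambda_0,\lambda_1)$, absorb the first term on the right, and let $\lambda_1\to\infty$. Using \eqref{weak} and the boundedness of $M$ on $L^{q/s}$, we obtain
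\[
\int_{B_1}|\nabla w|^q\le C\int_{B_1}e(\nabla w)^q+CR^{q-2}\int_{B_1}|\nabla w|^2 .
\]
Now integrate in $t$, and note that $e(\nabla w)^q$ and $|\partial_tu|^q$ are at most $h(\nabla u)$. It follows that $\nabla u\in L^q(D)$, and Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $L>0$ let
\[
f_0(\xi)=|\xi|^2+|\xi|^p+(\Lambda+1)h(\xi)+(L-|\xi|^q)^+,\qquad f=Qf_0 .
\]
By Lemma \ref{Qh},
\[
|\xi|^2+|\xi|^p+ch(\xi)\le f(\xi)\le C(1+|\xi|^q).
\]
Since $f_0\ge L+\Lambda h-|\cdot|^q$, Proposition \ref{korn} with $R=0$ gives $f(0)=L$.

To prove (i), we may assume by scaling that $\Omega\subset D$, and we extend competitors by $u_0$. By Proposition \ref{korn}, sets of bounded energy in $u_0+W^{1,p}_0(\Omega)$ are bounded in $W^{1,q}$. So (i) follows from (Q2). In the same way, every $\phi\in W^{1,p}_0(B_1)$ with $f(\xi+\nabla\phi)\in L^1$ belongs to $W^{1,q}_0(B_1)$. Hence $f$ is $W^{1,p}$-quasiconvex.

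For (ii), let $\psi\in C_c^\infty(\{|y|<1\};[0,1])$ equal $1$ near $0$, and put $\phi=\psi U$ on $Y=(-1,1)^n$. Then $h(\nabla\phi)$ is bounded and $\nabla\phi\in L^2\cap L^p$, but $\nabla\phi\notin L^q$, because $\beta q>n$. Thus, with $C_0$ independent of $L$,
\[
\fint_Yf(\nabla\phi)\le C_0+L-\fint_Y\min\{L,|\nabla\phi|^q\}\le L-1
\]
once $L$ is large. We fix such an $L$.

Write $\phi=\phi_1+\phi_2$ with $\phi_2=\psi(\cdot/\delta)\phi$, so that $\phi_1$ is smooth, and extend both functions $Y$-periodically. For odd $j$ define
\[
u_j(y,t)=\frac{\chi_Y(y)}j\Big(\min\{1,(1+j-j|t|)^+\}\,\phi_1(jy)+\chi_{\{|t|<1\}}\,\phi_2(jy)\Big).
\]
By scaling we may assume that $\Omega\supset(-2,2)^d$. On $Y\times(-1,1)$ we have $u_j=\phi(jy)/j$. Elsewhere $\nabla u_j$ vanishes, except in two layers of thickness $1/j$ where it is bounded by a constant $C_\delta$. The jump set lies in $\{|t|=1\}$, within the support of $\phi_2(j\,\cdot)$. Therefore
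\[
\|u_j\|_{L^p}\le\frac Cj,\qquad\HH(J_{u_j})\le C\delta^n,\qquad\int_\Omega f(\nabla u_j)\le L|\Omega|-2^d+\frac{C'_\delta}j .
\]
Letting $\delta=\delta_j\to0$ slowly enough gives (ii).
\end{proof}

The boundary condition in (i) is essential: without it the tubes can cross the whole body, and no crack is needed.

\end{document}
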